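\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\title{\bf Lindemann--Weierstrass and Schanuel theorems for semiabelian varieties over differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\td}{\operatorname{tr.deg}}
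\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\noindent{\em Proof. }}

\begin{document}
\maketitle

\begin{abstract}
We compute the transcendence degree of $\exp_B(x)$ for every semiabelian variety $B$ over a complex function field and every algebraic point $x$ of its Lie algebra. This removes both hypotheses from the Lindemann--Weierstrass theorem of Bertrand and Pillay. We then let $x$ be arbitrary, and prove a Schanuel inequality over any differential base field containing the constants. The bound is explicit and optimal, and involves a correction coming from Ribet points.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

The theorem of Lindemann and Weierstrass can be read as follows: if $x$ is an algebraic point of the Lie algebra of a torus over $\Q^{alg}$, then $\exp(x)$ is a generic point of the smallest algebraic subgroup whose Lie algebra contains $x$. Schanuel's conjecture predicts a lower bound for the transcendence degree of $(x,\exp x)$ when $x$ is arbitrary. For groups defined over the constants, the functional analogues go back to Ax \cite{Ax1,Ax2}; see also \cite{Be1,Ki}. This paper is about semiabelian varieties which are allowed to vary.

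All fields have characteristic $0$. For a semiabelian variety $B$, we write $T$ for its toric part, $A=B/T$ for its abelian quotient, $\hat A$ for the dual of $A$, and $LB$ for its Lie algebra. Its universal vectorial extension $\tilde B$ is an extension of $B$ by a vector group $W_A$, and has dimension $2\dim A+\dim T$.

Let $K\subset F$ be algebraically closed fields, with $B$ defined over $F$, and let $B_{(K)}$ be the largest semiabelian subvariety of $B$ which descends to $K$. We call $x\in LB(F)$ {\em constant} over $K$ if it lies in $LB_{(K)}(K)$. We call $y\in B(F)$ {\em isoconstant} over $K$ if $ny\in B_{(K)}(K)$ for some $n\geq 1$. The {\em hull} $H(x/K)$, resp.\ $H(y/K)$, is the smallest semiabelian subvariety $H$ of $B$ such that $x$ becomes constant in $L(B/H)$, resp.\ $y$ becomes isoconstant in $B/H$. Note that the constant part of $B/H$ can be larger than the image of that of $B$.

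\begin{Corollary}\label{cor}
Let $K=\C(S)^{alg}$, where $S$ is an irreducible complex variety of any dimension. Let $B/K$ be a semiabelian variety, let $\tilde x\in L\tilde B(K)$ lift $x\in LB(K)$, and put $H_x=H(x/\C)$. Then the Zariski closure over $K$ of the analytic germ $\exp_{\tilde B}(\tilde x)$ is a translate of $\tilde H_x$. In particular,
$$\td\big(K(\exp_{\tilde B}\tilde x)/K\big)=\dim\tilde H_x,\qquad \td\big(K(\exp_Bx)/K\big)=\dim H_x .$$
\end{Corollary}

Bertrand and Pillay \cite[Corollary 1.1]{BP1} proved this when $S$ is a curve, under two hypotheses which together force $H_x=B$:

\medskip
\noindent $({\bf HB})_0$: the inverse image $B_0$ of $A_{(\C)}$ in $B$ descends to $\C$;

\noindent $({\bf HX/B})_K$: $x\notin LH(K)+LB_0(\C)$ for every proper semiabelian subvariety $H$.

\medskip
As in their work, the real object of study is a differential relation. By a $\Delta$-field we mean a field with a set $\Delta$ of derivations, which need not commute. Each derivation $\partial$ of $F$ gives a logarithmic derivative $\partial\ell n:\tilde B(F)\to L\tilde B(F)$, and an operator $\nabla_\partial$ on $L\tilde B(F)$, written $\partial_{L\tilde B}$ in \cite{BP1}. A {\em solution} is a pair $(\tilde x,\tilde y)\in(L\tilde B\times\tilde B)(F)$ such that
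$$\partial\ell n(\tilde y)=\nabla_\partial(\tilde x)\quad\text{for all }\partial\in\Delta.\eqno(*)$$
We always write $x$ for the image of $\tilde x$ in $LB$, and $y,p$ for the images of $\tilde y$ in $B,A$. The field $F$ is algebraically closed, with field of constants $C$. By the {\em function field setting} we mean:

\medskip
\noindent $({\bf FF})$: $K=\C(S)^{alg}$; $\Delta=\{\partial/\partial t_1,\dots,\partial/\partial t_d\}$ for a transcendence basis of $K/\C$; $F$ is a $\Delta$-extension of $K$; and $B$ is defined over $K$.

\medskip
In this setting, let $K^\natural\subset F$ be the algebraic closure of the field generated over $K$ by:
\begin{itemize}
\item the points of $\tilde B'(F)$ killed by every $\partial\ell n$, $\partial\in\Delta$, for all semiabelian varieties $B'/K$;
\item the solutions in $F$ of all integrable linear differential systems over $K$ whose Galois group has no non-trivial character.
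\end{itemize}
The second family includes $C$, and the periods and logarithms of $K$-points of all semiabelian varieties over $K$, as far as they lie in $F$.

\begin{Theorem}\label{LW}
Assume $({\bf FF})$, and let $(\tilde x,\tilde y)$ be a solution with $\tilde x\in L\tilde B(K)$. Then the Zariski closure of $\tilde y$ over $K^\natural$ is a translate of $\tilde H_x$. In particular,
$$\td(K(\tilde y)/K)\ \geq\ \td(K^\natural(\tilde y)/K^\natural)\ =\ \dim\tilde H_x .$$
\end{Theorem}

We turn to the Schanuel problem, set aside in \cite{BP1}, in which $\tilde x$ and $\tilde y$ are both unknown. Here the hull of $y$ does not suffice to express the answer. Let $\cP$ be the Poincar\'e $\G_m$-torsor over $A\times\hat A$. The push-out $B_\chi$ of $B$ by a character $\chi$ of $T$ is the restriction of $\cP$ to $A\times\{q_\chi\}$ for some $q_\chi\in\hat A(F)$. So $y$ gives a point $y_\chi$ of $\cP$ above $(p,q_\chi)$. This point also lies on the restriction $B^*_p$ of $\cP$ to $\{p\}\times\hat A$, which is an extension of $\hat A$ by $\G_m$. Put
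$$R_\chi=(B_\chi\times B^*_p)/\{(t,t^{-1}):t\in\G_m\},\qquad r_\chi=\text{the class of }(y_\chi,y_\chi).$$
We call $\chi$ a {\em Ribet character} of $y$ over $K$ if the hull $H(r_\chi/K)$ is an abelian variety. These characters form a group (Proposition \ref{orbits}), whose rank we denote by $\rho(y/K)$. We set
$$\delta(y/K)=2\dim H(p/K)+\dim T-\rho(y/K).$$
Finally, for $K\subset k\subset F$, let $\rk(k/K)$ be the dimension of the $F$-space of those derivations $k\to F$ which vanish on $K$ and are restrictions of $F$-linear combinations of elements of $\Delta$. Our main result is:

\begin{Theorem}\label{main}
Let $F$ be an algebraically closed $\Delta$-field, and let $K$ be any algebraically closed $\Delta$-subfield containing the constants of $F$. Let $B/F$ be a semiabelian variety, and $(\tilde x,\tilde y)$ a solution. If $B,\tilde x,\tilde y$ are defined over a finitely generated extension $k\subset F$ of $K$, then
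$$\td(k/K)\ \geq\ \delta(y/K)+\rk(k/K).$$
The bound is optimal: every pair $(B,y)$ over a finitely generated extension of $\C$ comes from a solution for which equality holds, with $K=\C$ and suitable $F,\Delta,k$.
\end{Theorem}

In most cases $\delta$ takes the expected value.

\begin{Proposition}\label{values}
(i) If $B$ descends to $K$, or is an abelian variety, then $\delta(y/K)=\dim\tilde H(y/K)$.

(ii) If $H(y/K)=B$, then $\delta(y/K)=\dim\tilde B-\rho(y/K)$. Moreover, every non-trivial Ribet character then satisfies $nq_\chi=g(p)$ for some $n\geq1$ and some non-zero homomorphism $g:A\to\hat A$ with $\hat g=-g$.
\end{Proposition}

For instance, let $K$ be as in Theorem \ref{main}, let $B$ be defined over $K$, and suppose that $y\notin H(F)+B(K)$ for every proper semiabelian subvariety $H$. Then $\td(K(\tilde x,\tilde y)/K)\geq\dim\tilde B$.

In the function field setting, the role of $B(K)$ is taken by the constant points, and one can also adjoin the periods. Suppose that $F$ contains a basis of $\Delta$-horizontal vectors of $L\tilde B$, and let $K^{per}$ be the field generated over $K$ by all such vectors. Let $q\in\hat A^{\dim T}$ be the tuple of the points $q_\chi$, for $\chi$ in a basis of the character group, and put
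$$\delta^{per}(y/C)=2\dim H((p,q)/C)-2\dim H(q/C)+\dim T-\rho(y/C).$$

\begin{Theorem}\label{SA}
Assume $({\bf FF})$. Then every solution satisfies

(i) $\td(K(\tilde x,\tilde y)/K)\geq\delta(y/C)$;

(ii) $\td(K^{per}(\tilde x,\tilde y)/K^{per})\geq\delta^{per}(y/C)$.

\noindent If $\tilde y$ is $K$-rational and $C=\C$, then (ii) is an equality, and (i) becomes one after adding a suitable horizontal vector to $\tilde x$.
\end{Theorem}

Let us compare these statements with earlier work. When $S$ is a curve, \cite[Theorem 5.2]{BP1} dispenses with $({\bf HB})_0$ at the cost of a stronger condition on $x$, which again forces $H_x=B$. Still for curves, and over the field generated by the kernel of $\partial\ell n$ on $\tilde B$ itself, the transcendence degree in Theorem \ref{LW} was known for abelian varieties \cite[Theorem 4.4]{Be2}, for $\dim T\leq1$ under the two hypotheses above, and for semiabelian surfaces \cite[Corollaries 2.8--2.10]{BP2}. Gao \cite{Ga} proved a related Ax--Lindemann theorem for enlarged mixed Shimura varieties.

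The case of Theorem \ref{SA}(ii) where $\tilde y$ is algebraic is due to Andr\'e \cite{An} for abelian varieties, and is treated in \cite{BMPZ} for semiabelian surfaces. For abelian varieties and general $\tilde y$, an inequality of this type was conjectured in \cite{BP2}. Since then, Ax--Schanuel theorems have been proved for principal connections \cite{BCFN} and for variations of mixed Hodge structure \cite{GK,Ch,BT}. The closest to ours is that of Bakker and Tsimerman \cite{BT}, which bounds the transcendence degree of a full period matrix in terms of the dimension of a monodromy group. It could serve as the transcendence input for Theorem \ref{SA} and for the case $K=C$ of Theorem \ref{main}; what we add there is the explicit optimal bound. Those theorems have the field of constants as their base, whereas the derivations in Theorem \ref{main} may act on $K$ in any way. For tori, this relative form is due to Rosenlicht \cite{Ro}.

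\subsection{Organisation of the proofs}

Section 2 contains preliminaries. In Section 3 we show that $\delta$ is the smallest dimension of an orbit of the monodromy group on the complex affine space of logarithms of $y$, and we prove a semiabelian theorem of the kernel. Section 4 adapts Ax's method to a differential base, and Section 5 combines the two. The socle theorem, on which \cite{BP1} relies, is not needed. We first record some implications.

\medskip
\noindent{\it Theorem \ref{LW} $\Rightarrow$ Corollary \ref{cor}.} Let $F$ be the algebraic closure of the field of meromorphic germs at a general point of $S$. Then $\tilde y=\exp_{\tilde B}(\tilde x)$ satisfies $(*)$, by \S\ref{conn}, so its closure over $K$ has dimension at least $\dim\tilde H_x$. Modulo $L\tilde H_x$, we can write $\tilde x=\tilde x_0+w$, where $\tilde x_0$ is a complex point of the Lie algebra of the universal extension of $(B/H_x)_{(\C)}$, and $w$ is a $K$-point of the vectorial part. Hence the image $\exp(\tilde x_0)+w$ of $\tilde y$ in $\tilde B/\tilde H_x$ is $K$-rational, and the corollary follows.

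\medskip
\noindent{\it Theorem \ref{LW} $\Rightarrow$ Theorems 1.3 and 1.4 of \cite{BP1}.} Under $({\bf HB})_0$, the constant part of any quotient of $B$ is the image of $B_0$. So $({\bf HX/B})_K$ says exactly that $H_x=B$, and we obtain \cite[Theorem 1.4]{BP1}. Its equivalence with their Theorem 1.3 on almost semiabelian $D$-groups is shown in \cite[\S1.2]{BP1}.

\begin{Remark}\rm
Corollary \ref{cor} determines the closure of $\exp_G(z)$ for every algebraic group $G/K$ and every $z\in LG(K)$. Replacing $G$ by the smallest algebraic subgroup whose Lie algebra contains $z$, we may assume $G$ connected and commutative. It is then an extension of a semiabelian variety $B$ by a vector group $U$, and there is a homomorphism $\phi:\tilde B\to G$ over $B$. Write $z=L\phi(\tilde x)+u$ with $u\in U(K)$. Then $\exp_G(z)=\phi(\exp_{\tilde B}\tilde x)+u$ is generic in a translate of $\phi(\tilde H_x)$.
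\end{Remark}

\section{Differential algebraic preliminaries}

\subsection{Hulls and complex models}\label{hulls}

We use freely the rigidity of semiabelian varieties: their homomorphisms and semiabelian subvarieties do not change under an extension of algebraically closed fields. It follows that descent to $K$ passes to subvarieties, quotients and isogenous varieties, and that $B_{(K)}$ exists and has a unique $K$-structure.

A homomorphism preserves constant vectors and isoconstant points. If its kernel is finite, then conversely a vector or a point is (iso)constant as soon as its image is. Applying this to $B/(H_1\cap H_2)^0\to B/H_1\times B/H_2$, we see that hulls exist. We also get $f(H(y/K))=H(f(y)/K)$ for every surjective homomorphism $f$. We recall that for a semiabelian subvariety $H$, the group $\tilde H$ embeds in $\tilde B$, and the quotient is the universal extension of $B/H$.

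\begin{Lemma}\label{change}
Let $K_1$ and $F_0$ be algebraically closed subfields of $F$, linearly disjoint over an algebraically closed field $K_0$. For $B,x,y$ defined over $F_0$, the hulls over $K_0$ and over $K_1$ coincide.
\end{Lemma}

\pf By rigidity, it is enough to show that a point which is isoconstant over $K_1$ is so over $K_0$; the argument for vectors is the same. Let $ny=\phi(y_1)$, where $\phi:B_1\to B$ is a homomorphism and $B_1,y_1$ are defined over $K_1$. Spread $B_1,y_1$ out over a $K_0$-variety $P$ whose function field lies in $K_1$. By linear disjointness, $\phi$ spreads out over an $F_0$-variety $P'$ dominating $P_{F_0}$. As $P(K_0)$ is dense in $P_{F_0}$, we can specialize at a point of $P'(F_0)$ above a point of $P(K_0)$. \qed

\medskip
Suppose that finitely many algebraic objects are defined over a finitely generated extension $k$ of an algebraically closed field $K$. They descend to the function field of a variety $V_0$ over a countable algebraically closed field $K_0\subset K$, with $k=K(V_0)$. Embed $K_0$ in $\C$. We call $V=V_0\otimes\C$, with the objects it carries, a {\em complex model} of $k/K$. By Lemma \ref{change}, hulls and Ribet characters over $K$ correspond to those over $\C$ in the model.

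\subsection{The connection attached to a point}\label{conn}

For every derivation $D$ of $F$, the group $\tilde B$ has a unique structure of algebraic $D$-group \cite[Lemma 3.4]{BP1}. This defines $D\ell n$ and $\nabla_D$. They are functorial in $B$ and, by uniqueness, $F$-linear in $D$. If $D$ kills a field of definition of $B$, then $\nabla_D$ is differentiation of coordinates, and $D\ell n(\tilde y)$ is the tangent vector $D\tilde y$ translated to the origin. In particular, if $B,\tilde x,\tilde y$ are defined over $k$, then
\begin{equation}\label{omega}
\omega(D):=\nabla_D(\tilde x)-D\ell n(\tilde y)
\end{equation}
depends only on the restriction of $D$ to $k$.

Suppose that $B$ is an extension of an abelian scheme by a split torus over a smooth complex variety $V$. The kernel $\Lambda_\Z$ of $\exp_{\tilde B}$ is a local system, and $L\tilde B^{an}=\Lambda_\Z\otimes\mathcal O_{V^{an}}$. Moreover, $\Lambda_\Z$ is horizontal for $\nabla$, and
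\begin{equation}\label{exp}
D\ell n\circ\exp_{\tilde B}=\nabla_D
\end{equation}
for all vector fields $D$. See \cite[Appendix, G and H]{BP1} for curves. In any dimension, the presentation $\tilde B^{an}=(\Lambda_\Z\otimes\mathcal O)/\Lambda_\Z$ gives an analytic $D$-group structure with these properties. It differs from the algebraic one by a homomorphism $\tilde B^{an}\to L\tilde B^{an}$, which vanishes because it lifts to a linear map killing $\Lambda_\Z$.

Over any $F$, put
$$\cM=Fe\oplus L\tilde B(F),\qquad\nabla_D(e)=-D\ell n(\tilde y).$$
Then $\nabla_D(e+\tilde x)=\omega(D)$, so $(*)$ says that $e+\tilde x$ is $\Delta$-horizontal. Over $V$, a basis of $\Lambda_\Z$ together with $e+\log\tilde y$ is a horizontal basis of $\cM$. Passing to a complex model over $\Q^{alg}$, we deduce that $\cM$ is always flat: $[\nabla_D,\nabla_{D'}]=\nabla_{[D,D']}$. In the same way, (\ref{exp}) gives
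\begin{equation}\label{W}
D\ell n(w)=\nabla_D(w)\qquad\text{for }w\in W_A(F)=LW_A(F).
\end{equation}

\subsection{Two reductions}\label{red}

Given a linear differential system over $F$, we can adjoin a basis of solutions without enlarging $C$. Indeed, divide $F[X,1/\det X]$ by a maximal $\Delta$-ideal, and take the algebraic closure of the fraction field. The usual proof that no new constants appear \cite[Lemma 1.17]{PS} applies to any set of derivations. We make such enlargements of $F$ without comment. They change neither hulls nor ranks.

For the lower bounds in Theorems \ref{LW} and \ref{SA}, we may assume that $C=\C$. Indeed, a $\Delta$-subfield of $F$ is linearly disjoint from $C$ over its own constants, and an algebraic relation involves only finitely many elements. So by Lemma \ref{change} we may assume that $F$ has the cardinality of $\C$. Then $C$ is isomorphic to $\C$, and we replace $K$ by $(KC)^{alg}=C(S)^{alg}$. This leaves $H_x$ unchanged, and extends the scalars of Galois groups.

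\section{Monodromy of logarithms}

\subsection{Setting}\label{setting}

In this section $V$ is a smooth irreducible complex variety, $B/V$ is an extension of an abelian scheme by a split torus, and $y\in B(V)$. Hulls and related notions refer to $\C\subset\C(V)^{alg}$, and we drop $\C$ from the notation. We freely replace $V$ by a finite \'etale cover of a dense open subset. Let
$$M=M(B,y)=\{(n,\lambda)\in\Z\times LB:\ \exp_B(\lambda)=ny\}\otimes\Q$$
be the Betti realization of the one-motive $[\Z\to B]$ defined by $y$. We use the same letter for this local system and for its fibre at a base point $s$. Its weight filtration is $\Lambda_T\subset\Lambda\subset M$, with $\Lambda=H_1(B,\Q)$, $\Lambda_T=H_1(T,\Q)$ and $\Lambda/\Lambda_T=\Lambda_A=H_1(A,\Q)$. The two projections extend to $\C$-linear maps $\epsilon:M_\C\to\C$ and $\pi:M_\C\to LB$. Let
$$E=E(B,y)=\{\xi\in M_\C:\ \epsilon(\xi)=1\}.$$
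For any lift $\tilde y$ of $y$, $M_\C$ is the local system of horizontal sections of $\cM$. Thus $E$ consists of the germs $e+\tilde x$ with $\tilde x$ a solution of $(*)$ for all vector fields on $V$, and $\pi(e+\tilde x)=x$.

Let $\Gamma\subset GL(M)$ be the Zariski closure of the monodromy group, which we may assume connected. Let $\fg$ be its complex Lie algebra; it is defined over $\Q$. We will use the following published results.

\begin{Fact}\label{facts}
(a) Betti realization is an equivalence between complex one-motives and torsion-free mixed Hodge structures of type $\{(0,0),(-1,0),(0,-1),(-1,-1)\}$ with polarizable part of weight $-1$. The realizations of a one-motive and of its Cartier dual are in perfect duality, with values in $\Z(1)$, compatibly with families \cite[10.1.3 and 10.2]{De2}.

(b) The connected algebraic monodromy group of an abelian scheme is semisimple \cite[4.2.9]{De2}.

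(c) The invariants $M^\Gamma$ form a mixed Hodge substructure of $M$, independent of $s$. For $s$ outside a meagre set, $\Gamma$ is normal in the Mumford--Tate group of $M$, so that $\fg$ comes from a mixed Hodge substructure of $\End(M)$. See \cite[4.19]{SZ} and \cite{An}, in particular Theorem 1.

(d) Gauss--Manin connections are regular, regularity is stable under extensions, and the differential Galois group of a regular connection is the Zariski closure of its monodromy \cite{De1}. Hence the Galois group of $\cM$ is $\Gamma$.
\end{Fact}

We take $s$ very general: it satisfies (c), and is generic over a countable field of definition of the objects at hand. By rigidity, homomorphisms and semiabelian subvarieties given in the fibre at $s$ then extend over $V$, after a replacement of $V$ as above. In particular, by (a), every mixed Hodge substructure of $\Lambda$ is $H_1(H,\Q)$ for a semiabelian subscheme $H$.

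Deligne's splitting $M_\C=M_0\oplus M_{-1}\oplus M_{-2}$ of the weight filtration is compatible with tensor operations and with substructures \cite[1.2.11]{De2}. So it induces a grading
$$\fg=\fg_0\oplus\fg_{-1}\oplus\fg_{-2}.$$
As $\Gamma$ acts trivially on $M/\Lambda$ and on $\Lambda_T$, the algebra $\fg_0$ kills $M_0$ and $M_{-2}$. It is isomorphic to the monodromy algebra of $A$, hence semisimple. So $\fu=\fg_{-1}\oplus\fg_{-2}$ is the Lie algebra of the unipotent radical of $\Gamma$, and {\em $\Gamma$ has no non-trivial character}.

Let $\xi_0$ be the point of $E\cap M_0$. We call {\em translations} the endomorphisms $m\mapsto\epsilon(m)\lambda$ with $\lambda\in\Lambda_\C$, and we identify them with the vectors $\lambda$. In this way $\fg_{-2}\subset\Lambda_T\otimes\C=LT$.

\subsection{Fixed points}

\begin{Lemma}\label{fixed}
The group $\Gamma$ has a fixed point in $E$ if and only if $y$ is isoconstant. If $\xi\in E$ is fixed, then the section $\pi(\xi)$ of $LB$ is a constant vector.
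\end{Lemma}

\pf Suppose that $ny=\phi(y_0)$, where $n\ne0$, $\phi:B'\to B$ is a homomorphism and $(B',y_0)$ is defined over $\C$. Then the constant local system $M(B',y_0)$ maps to $M$, and $\epsilon$ is non-zero on its image. This gives a fixed point.

Conversely, suppose that $\epsilon(M^\Gamma)\neq0$. By Fact \ref{facts}(a) and (c), $M^\Gamma\simeq M(B',y_0)$ for a pair $(B',y_0)$ over $\C$ which does not depend on $s$. A multiple of the inclusion $M^\Gamma\subset M$ comes from a homomorphism $\phi:B'\to B_s$ with $\phi(y_0)=ny(s)$ and $n\neq0$. Taking $s$ very general with respect to $(B',y_0)$ as well, we can extend $\phi$ over $V$, with $\phi(y_0)=ny$. So $y$ is isoconstant. The induced map of local systems has image $M^\Gamma$ and commutes with $\pi$, whence $\pi(\xi)\in L\phi(LB'(\C))$. \qed

\begin{Lemma}\label{kummer}
If $B$ is constant, or is an abelian scheme, then $\fu$ is the space of translations by $H_1(H(y),\C)$.
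\end{Lemma}

\pf In both cases $\fu$ kills $\Lambda$. So it consists of translations, and equals $H_1(H,\C)$ for some semiabelian subscheme $H$. Since $\fg\xi_0=\fu\xi_0=H_1(H,\C)$, the image of $\xi_0$ in $E(B/H,y)$ is fixed. By Lemma \ref{fixed}, $H(y)\subset H$. Conversely, $\Gamma$ has a fixed point in $E(B/H(y),y)$, on which $\fu$ acts by translations. So $\fu\subset H_1(H(y),\C)$. \qed

\subsection{Ribet characters and orbits}

This subsection is a monodromy version of the description of the unipotent radical of the Mumford--Tate group of a one-motive, due to Deligne, Bertolin \cite{Bn} and Jossen \cite{Jo}. The idea of realizing that radical in an auxiliary semiabelian variety is theirs.

Let $\fn\subset\End(M)$ be the space of endomorphisms which strictly lower the weight filtration. Let $\mathcal Y\subset\End(M_\C)$ be the set of endomorphisms which preserve this filtration and act as $1,0,-1$ on $M/\Lambda$, $\Lambda_A$, $\Lambda_T$. It is an affine space under $\fn_\C$.

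\begin{Lemma}\label{R}
Let $T=\G_m$, and let $(R,r)=(R_\chi,r_\chi)$ for $\chi=\mathrm{id}$. There is an injective morphism $j:M(R,r)\to\End(M)$ of local systems and of mixed Hodge structures, which maps $H_1(R,\Q)$ onto $\fn$ and $E(R,r)$ onto $\mathcal Y$.
\end{Lemma}

\pf The Cartier dual of $[\Z\to B]$ is the one-motive $[\Z\to B^*_p]$ defined by the same point $y$ of $\cP$. Let $M^*=M(B_p^*,y)$, with projection $\epsilon^*$. Let $\tau\in M$ and $\tau^*\in M^*$ be given by $2\pi i\in L\G_m$, and let $\langle\,,\rangle$ be the pairing of Fact \ref{facts}(a), divided by $2\pi i$. For reasons of weight,
$$\langle h,\tau^*\rangle=\alpha\,\epsilon(h),\qquad\langle\tau,h^*\rangle=\beta\,\epsilon^*(h^*)$$
with $\alpha,\beta\neq0$. Moving $y$ once around its fibre in $\cP$ acts by $h\mapsto h+\epsilon(h)\tau$ and $h^*\mapsto h^*+\epsilon^*(h^*)\tau^*$. This preserves the pairing, so $\alpha+\beta=0$. We rescale the pairing so that $\alpha=1$.

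Now $M(R,r)$ is the space of pairs $(h,h^*)$ with $\epsilon(h)=\epsilon^*(h^*)$, modulo the line spanned by $(\tau,-\tau^*)$. Put
$$j(h,h^*)(m)=\epsilon(m)h+\langle m,h^*\rangle\tau .$$
This is a morphism of local systems and of mixed Hodge structures. Its kernel on pairs is the above line, because the orthogonal of $\Lambda$ is $\Q\tau^*$. The endomorphism $j(h,h^*)$ acts on the three graded pieces by $\epsilon(h),0,-\epsilon(h)$. As $H_1(R,\Q)$ and $\fn$ both have dimension $4\dim A+1$, the lemma follows. \qed

\begin{Proposition}\label{orbits}
(i) A character $\chi$ is a Ribet character if and only if $L\chi$ vanishes on $\fg_{-2}$. Thus these characters form a group, and $\dim\fg_{-2}=\dim T-\rho(y)$.

(ii) For every $\xi\in E$ we have $\dim\fg\xi\geq\delta(y)$, with equality for $\xi=\xi_0$.

(iii) The space of translations in $\fg$ has dimension $\delta^{per}(y)$.
\end{Proposition}

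\pf (i) For trivial $\chi$, we have $R_\chi=A\times B^*_p$ and $r_\chi=(p,0)$, so $\chi$ is a Ribet character. Otherwise $M(B_\chi,y_\chi)$ is a quotient of $M$. Its monodromy algebra is the image of $\fg$, compatibly with the gradings. So we may assume that $T=\G_m$ and $\chi=\mathrm{id}$, and use the identifications of Lemma \ref{R}.

Suppose that $\fg_{-2}=0$. Then $\fu\subset\fn_\C$ is pure of weight $-1$, so $\fu=H_1(Z,\C)$ for an abelian subscheme $Z$ of $R$. Let $Y\in\mathcal Y$ act by $1,0,-1$ on $M_0,M_{-1},M_{-2}$. Then $[\fg,Y]\subset\fu$, so the image of $Y$ in $E(R/Z,r)$ is fixed. By Lemma \ref{fixed}, $H(r)\subset Z$, and $\chi$ is a Ribet character.

Conversely, suppose that $Z=H(r)$ is abelian. By Lemma \ref{fixed}, there is $Y'\in\mathcal Y$ with $[\fg,Y']\subset H_1(Z,\C)$. For $v\in\fg_{-2}$ we have $[v,Y']=2v$. Since $H_1(Z)$ has no part of weight $-2$, we get $v=0$.

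\smallskip
(ii) For $v\in\fu$, the image $a(v)$ of $v\xi$ in $\Lambda_A\otimes\C$ does not depend on $\xi\in E$. A surjection of algebraic groups maps the unipotent radical onto the unipotent radical. So Lemma \ref{kummer}, applied to $(A,p)$, gives
\begin{equation}\label{a}
a(\fu)=H_1(H(p),\C).
\end{equation}
Hence $\fu\xi$ contains the subspace $\fg_{-2}$ of $LT$, and projects onto a space of dimension $2\dim H(p)$. With (i), this proves the inequality. For $\xi_0$, we have $\fg_0\xi_0=0$, while $\fg_{-1}\xi_0\subset M_{-1}$ maps isomorphically onto $a(\fu)$. So equality holds.

\smallskip
(iii) Each $M(\hat A,q_\chi)$, for $\chi$ in the chosen basis, is a quotient of the dual of $M(B_\chi,y_\chi)$. So $\Gamma$ acts on $E(A\times\hat A^{\dim T},(p,q))$, through the monodromy group of $(p,q)$. An element $v\in\fu$ acts there by a translation $(a(v),b(v))$, where $b(v)$ corresponds by duality to the map $\Lambda_A\otimes\C\to LT$ induced by $v$. Thus $v$ is a translation of $E$ if and only if $b(v)=0$, and the kernel of $(a,b)$ is $\fg_{-2}$. By Lemma \ref{kummer},
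$$\dim\fu=\dim\fg_{-2}+2\dim H((p,q)),\qquad\dim b(\fu)=2\dim H(q).$$
All translations of $\fg$ lie in $\fu$, so (iii) follows by subtraction. \qed

\medskip
\noindent{\em Proof of Proposition \ref{values}.} We work in a complex model. In case (i), Lemma \ref{kummer} gives $\delta(y)=\dim\fg\xi_0=\dim H_1(H(y),\C)=\dim\tilde H(y)$.

In case (ii) we have $H(p)=A$, which gives the formula. Let $\chi$ be a non-trivial Ribet character. Replacing $B$ by its quotient $B_\chi$, we may assume that $T=\G_m$, $\chi=\mathrm{id}$ and $\fg_{-2}=0$. As above, $\fu=H_1(Z,\C)$ for an abelian subscheme $Z$ of $R$. The bracket of two elements $j(h_1,h_1^*)$, $j(h_2,h_2^*)$ of $\fn$ is the translation by
$$\big(\langle h_2,h_1^*\rangle-\langle h_1,h_2^*\rangle\big)\tau .$$
This vanishes on $\fu$, because $[\fu,\fu]\subset\fg_{-2}$. So the image of $H_1(Z,\Q)$ in $\Lambda_A\oplus H_1(\hat A,\Q)$ is isotropic for this form, and by (\ref{a}) it projects onto $\Lambda_A$. It is therefore the graph of a morphism of Hodge structures $g/n$, where $g:A\to\hat A$ is a homomorphism and $\langle h_2,gh_1\rangle$ is symmetric in $h_1,h_2$. Since $\langle h_2,\hat gh_1\rangle=-\langle h_1,gh_2\rangle$, this symmetry means that $\hat g=-g$.

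The existence of $Z$ shows that the pull-back of the extension $R$ by $(n,g):A\to A\times\hat A$ splits up to isogeny. Its class in $\hat A$ is $nq_\chi+\hat g(p)=nq_\chi-g(p)$, which is thus torsion. Multiplying $n$ and $g$ by an integer, we get $nq_\chi=g(p)$.

If $g$ were $0$, then $\fu$ would consist of translations, and would equal $H_1(Z',\C)$ for an abelian subscheme $Z'$ of $B$. The image of $\xi_0$ in $E(B/Z',y)$ would be fixed, so $H(y)\subset Z'\neq B$, contrary to the hypothesis. \qed

\subsection{The theorem of the kernel}

The next statement extends the Manin--Chai theorem (\cite{Chai}, \cite[Theorem K.1]{BP1}) to all semiabelian varieties. As in Chai's proof, the key fact is that no non-zero period lies in the vectorial part.

\begin{Proposition}\label{kernel}
Assume $({\bf FF})$, with $C=\C$. If $(\tilde x,\tilde y)$ is a solution whose projections $x\in LB$ and $y\in B$ are both $K$-rational, then $x$ is constant over $\C$.
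\end{Proposition}

\pf By (\ref{W}) we may subtract the same element of $W_A(F)$ from $\tilde x$ and $\tilde y$. So we may assume that $\tilde y$ is $K$-rational. Choose $V$, with $\C(V)^{alg}=K$, over which $B$, $\tilde y$ and $x$ are defined. By the uniqueness of the Picard--Vessiot extension of $\cM$ over $K$, we may assume that $e+\tilde x$ is an analytic germ $\xi\in E$.

Let $\Sigma\subset\Lambda_\C$ be the span of the vectors $\gamma\xi-\xi$, for $\gamma\in\pi_1(V)$. It is stable under $\Gamma$ and contains $\fg\xi$. As $x=\pi(\xi)$ is single-valued, $\pi$ vanishes identically on the germs in $\Sigma$. Since $\fg_0$ is semisimple, its module $\C\xi+\Sigma$ contains an invariant vector $\xi_1\in\xi+\Sigma$. We have $\pi(\xi_1)=x$ and $\fu\xi_1\subset\Sigma$.

By (\ref{a}), the space $H_1(H(p),\C)$ is therefore killed by the map $\Lambda_A\otimes\C\to LA$. This map is injective on $\Lambda_A$, so $H(p)=0$. Then $\fu\xi_1\subset\Sigma\cap LT$, which is $0$ because $\pi$ is injective on $LT$. So $\xi_1$ is fixed by $\Gamma$, and Lemma \ref{fixed} shows that $x$ is constant. \qed

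\section{Ax's method over a differential base}

\subsection{The Lie algebra of a solution}\label{lie}

Let $C\subset K\subset F$ and $(\tilde x,\tilde y)$ be as in Theorem \ref{main}. We carry along an auxiliary module $\cV$. In general $\cV=0$. In the setting $({\bf FF})$ with $C=\C$, it may be the extension to $F$ of any flat connection over $K/\C$. Choose a $\Delta$-horizontal basis $\Phi=(\Phi_0,\dots,\Phi_m)$ of $\cM\oplus\cV$, made of $\Phi_0=e+\tilde x$, a basis of $L\tilde B(F)$ and a basis of $\cV$.

For a $C$-derivation $D$ of $F$, let $\Omega(D)$ be the matrix whose columns are the coordinates of the $\nabla_D\Phi_i$ in the basis $\Phi$. It is $F$-linear in $D$, and vanishes for $D\in\Delta$. Its first row is zero, and its first column gives the coordinates of $\omega(D)$.

The following lemma is Ax's argument \cite{Ax1}, applied to a connection form as in \cite{BCFN}, and taken relative to $K$ as in \cite{Ro}.

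\begin{Lemma}\label{ax}
There is a Lie subalgebra $\fh\subset\mathfrak{gl}_{m+1}(C)$ such that $\Omega(\Der(F/K))=\fh\otimes_CF$.
\end{Lemma}

\pf Flatness reads
\begin{equation}\label{flat}
D\,\Omega(D')-D'\,\Omega(D)+[\Omega(D),\Omega(D')]=\Omega([D,D']).
\end{equation}
Let $\partial\in\Delta$ and $D\in\Der(F/K)$. Since $\partial K\subset K$, we have $[\partial,D]\in\Der(F/K)$, and (\ref{flat}) gives $\partial\,\Omega(D)=\Omega([\partial,D])$. So the $F$-space $\Omega(\Der(F/K))$ is stable under $\Delta$, acting on entries. The derivatives of the vectors of its reduced echelon basis lie in this space and vanish at all pivots, so they are zero. Hence the space has the form $\fh\otimes_CF$. As $C\subset K$, it is then stable under $\Der(F/K)$ too, and (\ref{flat}) shows that it is closed under brackets. \qed

\medskip
Let $J$ be the smallest algebraic subgroup of $GL_{m+1}$ whose Lie algebra contains $\fh$. Let $k'$ be a finitely generated extension of $K$ which splits $T$ and over which $B,\tilde y,\Phi$ are defined. Let $V$ be a complex model of $k'/K$, where we include $\fh$ and $J$ among the objects. We keep the same names for their complex forms, and use the notation of Section 3 on $V$.

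\begin{Lemma}\label{inJ}
Let $\Gamma$ act trivially on $\cV$. Then $\Gamma$, written in the basis $\Phi(s)$, is a subgroup of $J$.
\end{Lemma}

\pf Vector fields on $V$ correspond to $K$-derivations, for which $\cV$ is trivial. By Lemma \ref{ax}, the connection matrix of $\cM\oplus\cV$ in the algebraic frame $\Phi$ takes its values in $\fh\subset LJ$. So parallel transport along any path is given by a matrix in $J$. \qed

\subsection{A lemma on orbits}

The algebra $\fh$ need not be algebraic, so we cannot conclude that $\fg\subset\fh$. Over the constants this difficulty is met in \cite{BCFN} by the notion of a sparse group; see also the results announced in \cite{Ko}. Over a general $K$, the group $J$ can have characters although $\Gamma$ has none. We compare orbits instead of algebras.

\begin{Lemma}\label{group}
Let $\fh\subset\mathfrak{gl}_{m+1}(\C)$ be a Lie subalgebra, and let $J$ be the smallest algebraic subgroup whose Lie algebra contains $\fh$.

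(i) If $J$ has no non-trivial character, then $\fh=LJ$.

(ii) If $\Gamma\subset J$ is a connected algebraic subgroup with no non-trivial character, then $\dim\fh\xi\geq\dim(L\Gamma)\xi$ for every $\xi\in\C^{m+1}$.
\end{Lemma}

\pf The group $J$ is connected. By a theorem of Chevalley \cite[7.9]{Bo}, its derived group $J'$ has Lie algebra $[\fh,\fh]\subset\fh$. Write $J/J'=\Theta\times U$, with $\Theta$ a torus and $U$ a vector group. Every subspace of $LU$ is algebraic, so by minimality $\fh$ projects onto $LU$. This proves (i).

Let $J_1$ be the kernel of $J\to\Theta$; it contains $\Gamma$. Let $\fs$ be the Lie algebra of the stabilizer of $\xi$ in $J$. By Jordan decomposition, its image in $L\Theta\oplus LU$ has the form $\fs_\Theta\oplus\fs_U$. The space $LJ/(\fh+\fs)$ is a quotient of $L\Theta\oplus LU$. As $\fh$ projects onto $LU$, the subspace $L\Theta$ maps onto this quotient, and $\fs_\Theta$ maps to $0$. Therefore
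$$\dim LJ/(\fh+\fs)\ \leq\ \dim L\Theta/\fs_\Theta\ =\ \dim LJ/(LJ_1+\fs).$$
Since $\fs$ is the kernel of $v\mapsto v\xi$ on $LJ$, we get $\dim\fh\xi\geq\dim(LJ_1)\xi\geq\dim(L\Gamma)\xi$. \qed

\subsection{The function field case}

Let $\ft\subset C^{m+1}$ be the space of first columns of those matrices of $\fh$ whose other columns vanish.

\begin{Lemma}\label{pv}
Assume $({\bf FF})$ with $C=\C$, and suppose that the Galois group of $\cV$ has no non-trivial character. Let $N$ be the Picard--Vessiot extension of $K$ generated by $\Phi_1,\dots,\Phi_m$. Then $\fh=LJ$. Moreover, $\omega(\Der(F/N))$ is the space of vectors whose coordinates in the basis $\Phi$ lie in $\ft\otimes F$.
\end{Lemma}

\pf A connected linear group has no non-trivial character if and only if its radical is unipotent. This holds for the Galois group of $L\tilde B$, by \S\ref{setting} with $y=0$. So it holds for $\mathcal G=\mathrm{Gal}(N/K)$, which embeds in the product of the Galois groups of $L\tilde B$ and $\cV$, and projects onto both.

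Let $\Psi$ be the matrix of $\Phi_1,\dots,\Phi_m$ in a $K$-basis of $L\tilde B\oplus\cV$. For $D\in\Der(F/K)$, the lower right $m\times m$ block of $\Omega(D)$ is $\Psi^{-1}D\Psi$. It vanishes exactly when $D$ kills $N$. With Lemma \ref{ax}, this gives the last assertion.

The Zariski closure of $\Psi$ over $K$ is the torsor $\Psi\mathcal G$ \cite[Theorem 1.28 and Appendix D]{PS}, and the $D\Psi$ fill its tangent space at $\Psi$. So the lower right block maps $\fh$ onto $L\mathcal G$, and therefore $J$ onto $\mathcal G$. The kernel of $J\to\mathcal G$ is unipotent, since the matrices of $J$ have first row $(1,0,\dots,0)$. Hence the radical of $J$ is unipotent, and Lemma \ref{group}(i) applies. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

Take $\cV=0$. By (\ref{omega}), $\omega$ defines an $F$-linear map on the space of $K$-derivations $k\to F$. This space has dimension $\td(k/K)$. By $(*)$, the kernel of $\omega$ has dimension at least $\rk(k/K)$.

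All these derivations extend to $F$. So by Lemma \ref{ax}, the rank of $\omega$ is the dimension of the space of first columns of $\fh$. In the complex model of \S\ref{lie}, this is $\dim\fh\xi$, where $\xi=\Phi_0(s)$ is a point of $E$. Since $\Gamma$ has no non-trivial character, Lemmas \ref{inJ} and \ref{group}(ii) and Proposition \ref{orbits}(ii) give
$$\td(k/K)-\rk(k/K)\ \geq\ \dim\fh\xi\ \geq\ \dim\fg\xi\ \geq\ \delta(y/K).$$

For optimality, let $(B,y)$ be defined over $\C(V)$, and lift $y$ to a point $\tilde y$ over this field. Let $F$ be the algebraic closure of the field of meromorphic germs at a very general point $s$, and let $\Delta$ be a basis of $\Der(\C(V)/\C)$. Define $\tilde x$ by $e+\tilde x=\xi_0$, and put $k=\C(V)(\tilde x)$. Then $\rk(k/\C)=\dim V$. By Fact \ref{facts}(d) and Proposition \ref{orbits}(ii),
$$\td(k/\C(V))=\dim\Gamma\xi_0=\delta(y/\C).$$
So equality holds. \qed

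\subsection{Proof of Theorem \ref{SA}}

By \S\ref{red} we may assume that $C=\C$. Let $k_0\subset K$ be a finitely generated field of definition of $B$ containing $\C(t_1,\dots,t_d)$. Then $k=k_0(\tilde x,\tilde y)$ has $\rk(k/\C)=d$, and $\td(k/\C)=d+\td(K(\tilde x,\tilde y)/K)$. So (i) is Theorem \ref{main} with base $\C$.

For (ii), take $\cV=0$ in Lemma \ref{pv}, so that $N=K^{per}$. For $D\in\Der(F/N)$, the vector $\omega(D)$ depends only on the restriction of $D$ to $N(\tilde x,\tilde y)$. Hence
$$\td(N(\tilde x,\tilde y)/N)\geq\dim\ft .$$
Now $\Der(F/\C)=F\Delta+\Der(F/K)$, and $\Omega$ vanishes on $\Delta$. So Lemma \ref{ax} gives the same algebra $\fh$ for the base $\C$ as for the base $K$. Apply Lemma \ref{inJ} with base $\C$. Since $\fh=LJ$, it gives $\fg\subset\fh$. Therefore $\ft$ contains the coordinates of all translations in $\fg$, and $\dim\ft\geq\delta^{per}(y/\C)$ by Proposition \ref{orbits}(iii).

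Finally, let $\tilde y$ be $K$-rational. Then $K^{per}(\tilde x)$ is the Picard--Vessiot extension of $\cM$, with group $\Gamma$. The subgroup fixing $K^{per}$ has as Lie algebra the space of translations in $\fg$. So (ii) is an equality. The solution corresponding to $\xi_0$ gives equality in (i), as in \S\ref{pfmain}. \qed

\subsection{Proof of Theorem \ref{LW}}

We first show that the image of $\tilde y$ in $\tilde B/\tilde H_x$ is $K^\natural$-rational. In this quotient we can write $\tilde x=\tilde x_0+w$, where $\tilde x_0$ is horizontal and $w$ is a $K$-point of the vectorial part. By (\ref{W}), $\tilde y-w$ is killed by every $\partial\ell n$, so it is defined over $K^\natural$.

It remains to show that the closure of $\tilde y$ over $K^\natural$ is stable under translation by $\tilde H_x$. By \S\ref{red} we may assume that $C=\C$.

\medskip
\noindent{\em Claim. For $\cV$ and $N$ as in Lemma \ref{pv}, the closure $X$ of $\tilde y$ over $N^{alg}$ is stable under $\tilde H_x$.}

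\medskip
Let $H=H(y/K)$, the hull being now taken over $K$. In the complex model of $k'/K$, the variety $B$ is constant. So by Lemma \ref{kummer}, $\fg$ contains the translations by $H_1(H,\C)=L\tilde H$. By Lemmas \ref{inJ} and \ref{pv}, we have $\fg\subset\fh$. Thus for very general $s$, the coordinates in the basis $\Phi(s)$ of the vectors of $L\tilde H$ lie in $\ft$. This is an algebraic condition on $s$, so it holds at the generic point. By Lemma \ref{pv} again,
$$L\tilde H(F)\subset\omega(\Der(F/N)).$$
As $\tilde x$ is $K$-rational, we have $\omega(D)=-D\ell n(\tilde y)$ for $D\in\Der(F/N)$. So the right-hand side is the tangent space of $X$ at its generic point $\tilde y$, translated to the origin. The invariant vector fields given by $L\tilde H$ are therefore tangent to $X$. Since $\tilde H$ is connected and the characteristic is $0$, $X$ is stable under $\tilde H$.

Now the image of $y$ in $B/H$ is $K$-rational. By Proposition \ref{kernel}, the image of $x$ in $L(B/H)$ is constant over $\C$. So $H_x\subset H$, which proves the claim.

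\medskip
The closure of $\tilde y$ over $K^\natural$ is determined by finitely many generators of $K^\natural$. So it equals the closure of $\tilde y$ over some field $N(\tilde y')^{alg}$. Here $\tilde y'\in\tilde B'(F)$ is killed by every $\partial\ell n$, for some semiabelian variety $B'/K$, and $N$ is as in Lemma \ref{pv} for $B\times B'$. Apply the claim to the solution $((\tilde x,0),(\tilde y,\tilde y'))$ on $B\times B'$. The hull of $(x,0)$ is $H_x\times0$. So the closure of $(\tilde y,\tilde y')$ over $N^{alg}$ is stable under the connected group $\tilde H_x\times0$. Hence so is each component of its fibre above $\tilde y'$. One of these components is the closure of $\tilde y$ over $N(\tilde y')^{alg}$. \qed

\subsection{Two examples}

In the counterexample of \cite[\S5.3]{BP1}, $B$ is a non-constant extension of a constant elliptic curve $A$ by $\G_m$, and $x$ lifts a non-zero vector of $LA(\C)$. Then $x$ is not constant, but its image in $LA$ is. So $H_x=\G_m$, and Theorem \ref{LW} gives transcendence degree $1$, in agreement with \cite[Corollary 2.10]{BP2}.

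\medskip
We end by showing that the term $\rho$ cannot be omitted, using the construction of Jacquinot and Ribet \cite{JR}; see also \cite{BMPZ}. Let $K=\C(t)^{alg}$. Let $A$ be a complex elliptic curve with complex multiplication, identified with $\hat A$, and let $g\neq0$ be a purely imaginary endomorphism, so that $\hat g=-g$. Take a non-constant point $p\in A(K)$, and let $B$ be the extension of $A$ by $\G_m$ with parameter $q=g(p)$.

The pull-back of $R$ by $(1,g):A\to A\times\hat A$ has class $q+\hat g(p)=0$. So $(1,g)$ lifts to a homomorphism $\sigma:A\to R$. Multiplying a point $y\in B$ above $p$ by $c\in\G_m$ multiplies $r$ by $c^2$. Hence we can choose $y\in B(K)$ with $r=\sigma(p)$. Then $H(r/\C)\subset\sigma(A)$, so $\rho(y/\C)=1$.

Since $q$ is not torsion and $p$ is not constant, we have $H(y/\C)=B$. Nevertheless $\delta(y/\C)=2$ and $\delta^{per}(y/\C)=0$. By Theorem \ref{SA}, there is a solution above $y$ with
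$$\td(K(\tilde x,\tilde y)/K)=2<3=\dim\tilde B,$$
and this solution is algebraic over $K^{per}$.

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, Compositio Math. 82 (1992), 1--24.

\bibitem{Ax1} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.

\bibitem{Ax2} J. Ax, Some topics in differential algebraic geometry I: analytic subgroups of algebraic groups, Amer. J. Math. 94 (1972), 1195--1204.

\bibitem{BT} B. Bakker and J. Tsimerman, Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture, arXiv:2208.05182.

\bibitem{Bn} C. Bertolin, Le radical unipotent du groupe de Galois motivique d'un 1-motif, Math. Ann. 327 (2003), 585--607.

\bibitem{Be1} D. Bertrand, Schanuel's conjecture for non-isoconstant elliptic curves over function fields, London Math. Soc. Lecture Notes 349 (2008), 41--62.

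\bibitem{Be2} D. Bertrand, Galois descent in Galois theories, arXiv:1007.3047.

\bibitem{BMPZ} D. Bertrand, D. Masser, A. Pillay and U. Zannier, Relative Manin--Mumford for semi-abelian surfaces, arXiv:1307.1008.

\bibitem{BP1} D. Bertrand and A. Pillay, A Lindemann--Weierstrass theorem for semi-abelian varieties over function fields, J. Amer. Math. Soc. 23 (2010), 491--533. Numbering as in arXiv:0810.0383.

\bibitem{BP2} D. Bertrand and A. Pillay, Galois theory, functional Lindemann--Weierstrass, and Manin maps, Pacific J. Math. 281 (2016), 51--82. Numbering as in arXiv:1502.02012.

\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, A differential approach to Ax--Schanuel, I, arXiv:2102.03384.

\bibitem{Bo} A. Borel, {\em Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{Chai} C.-L. Chai, A note on Manin's theorem of the kernel, Amer. J. Math. 113 (1991), 387--389.

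\bibitem{Ch} K. C. T. Chiu, Ax--Schanuel with derivatives for mixed period mappings, arXiv:2110.03489.

\bibitem{De1} P. Deligne, {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{De2} P. Deligne, Th\'eorie de Hodge II and III, Publ. Math. IH\'ES 40 (1971), 5--57, and 44 (1974), 5--77.

\bibitem{Ga} Z. Gao, Enlarged mixed Shimura varieties, bi-algebraic system and some Ax type transcendental results, arXiv:1607.07843.

\bibitem{GK} Z. Gao and B. Klingler, The Ax--Schanuel conjecture for variations of mixed Hodge structures, arXiv:2101.10938.

\bibitem{JR} O. Jacquinot and K. Ribet, Deficient points on extensions of abelian varieties by $\G_m$, J. Number Theory 25 (1987), 133--151.

\bibitem{Jo} P. Jossen, On the Mumford--Tate conjecture for 1-motives, arXiv:1107.5259.

\bibitem{Ki} J. Kirby, The theory of the exponential differential equations of semiabelian varieties, Selecta Math. 15 (2009), 445--486.

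\bibitem{Ko} P. Kowalski, The exponential connection and Schanuel's conjecture for power series, arXiv:2612.50980.

\bibitem{PS} M. van der Put and M. Singer, {\em Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Ro} M. Rosenlicht, On Liouville's theory of elementary functions, Pacific J. Math. 65 (1976), 485--492.

\bibitem{SZ} J. Steenbrink and S. Zucker, Variation of mixed Hodge structure I, Invent. Math. 80 (1985), 489--542.

\end{thebibliography}

\end{document}
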